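\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Hyp{\mathbb{H}^2}
\def\cO{\mathcal{O}}
\def\cW{\mathcal{W}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}

\title{Partially Hyperbolic Diffeomorphisms Whose Center Foliation Cannot Be Smoothed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a dynamically coherent partially hyperbolic diffeomorphism need not be leaf conjugate to one with a $C^1$, or even Lipschitz, center bundle. This solves a problem of Carrasco, F.~Rodriguez Hertz, J.~Rodriguez Hertz and Ures. When the center foliation is homeomorphic to the orbit foliation of a transitive Anosov flow in dimension three, we prove that an iterate can be smoothed if and only if an iterate is a discretized Anosov flow. We apply this to a geodesic flow driven by a Dehn twist, and obtain an open set of examples. Combined with a theorem of Fenley and Potrie, our result also shows that Pujals' classification conjecture holds when the center bundle is Lipschitz. It fails for every H\"older exponent smaller than one.
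\end{abstract}

\section{Introduction}

In this paper we study whether the center foliation of a partially hyperbolic diffeomorphism can be made smooth by a leaf conjugacy. The center bundle is in general only H\"older continuous. Still, the usual dynamically coherent examples come from models with a smooth center, and are leaf conjugate to them. Carrasco, F.~Rodriguez Hertz, J.~Rodriguez Hertz and Ures asked for a dynamically coherent example which is not leaf conjugate to one with a $C^1$ center \cite[Problem 4.2 of the arXiv version]{CRRU}. We give a $C^1$-open set of such examples in dimension three (Theorem \ref{th:example}). It contains a smooth volume preserving map, and none of its elements is leaf conjugate even to a map with a Lipschitz center bundle.

The obstruction is a closed center leaf which is not periodic. If the center foliation is that of an Anosov flow, then the images of such a leaf become long, and their holonomy contracts more and more. Pulling this back by the dynamics, we find that the leaf attracts its neighbours faster than any exponential. We also prove that, for a transitive flow, such a leaf exists unless an iterate of the map is a discretized Anosov flow. So in this class we know exactly which maps have an iterate that can be smoothed (Theorem \ref{th:main}).

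This has a consequence for the conjecture of Pujals, formalized in \cite{BW}. It predicted that a transitive partially hyperbolic diffeomorphism in dimension three is, up to finite covers, iterates and leaf conjugacy, an Anosov automorphism, a skew product, or the time-one map of an Anosov flow. The conjecture is false \cite{BGP,BGHP}. We show that it is true when the center bundle is Lipschitz (Theorem \ref{th:pujals}), and that no H\"older exponent below one is enough (Remark \ref{rem:holder}).

The conjecture was previously known for solvable fundamental groups \cite{HP}, under rigidity assumptions on the derivative \cite{CPR}, for a neutral center \cite{BZ}, and for a quasi-isometric action on the center \cite{EMP,Feng}. Our assumption involves only the regularity of one bundle, and puts no a priori bound on the growth of center curves. The closest earlier result is due to Barthelm\'e, Fenley and Potrie \cite{BFP}: a $C^1$ symmetry of a smooth Anosov flow has a power which fixes every orbit. There the flow is hyperbolic in the given smooth structure. In our setting the flow tangent to the center is only known to be \emph{homeomorphic} to an Anosov flow, and its closed orbits may have neutral multipliers. In high dimensions, Farrell and Gogolev \cite[Section 7.1]{FG} discuss the related question of deforming a map until its center foliation is smooth. Our example is a variant of the Dehn twist construction of Bonatti, Gogolev and Potrie \cite{BGP}. We have not found a proof of its dynamical coherence in the literature (compare the discussion after Theorem A in \cite{BFP}), so we include one.

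Section \ref{sec:setup} fixes the notation and recalls the facts that we use. In Section \ref{sec:geometric} we study the holonomy of closed center leaves and prove the main theorem. In Section \ref{sec:verif} we verify its assumption for recurrent maps and deduce the classification. This is the only place where the preprint \cite{FP} is used. In Section \ref{sec:example} we construct the example and apply the main theorem to it.

\section{Setup}\label{sec:setup}

Let $M$ be a closed connected $3$-manifold. A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles such that, in some Riemannian metric and at every point,
\[
\|Df|_{E^s}\|<\min\{1,\|Df|_{E^c}\|\},\qquad
\|Df|_{E^u}\|>\max\{1,\|Df|_{E^c}\|\}.
\]
We write $W^u(p)$ for the strong unstable leaf of $p$. A \emph{center foliation} is an invariant foliation with $C^1$ leaves tangent to $E^c$. The map is \emph{dynamically coherent} if it has invariant foliations $\cW^{cs}$ and $\cW^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. Their intersection is then taken as the center foliation. Each leaf of $\cW^{cu}$ is foliated by center leaves and by strong unstable leaves.

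If $E^c$ is uniquely integrable, then $f$ is dynamically coherent and has only one center foliation \cite{BBI,CRRU}. This is so when $E^c$ is Lipschitz.

Two maps $f$ and $g$ with center foliations are \emph{leaf conjugate} if a homeomorphism $H$ takes the center leaves of $f$ to those of $g$, and $H(f(L))=g(H(L))$ for each leaf $L$.

\begin{definition}\label{def:type}
A center foliation is \emph{of Anosov type} if there are a smooth transitive Anosov flow $\phi_t$ on a closed $3$-manifold $N$ and a homeomorphism $H:M\to N$ which takes center leaves to orbits. We then write $\beta=H\circ f\circ H^{-1}$. We call $f$ a \emph{discretized Anosov flow} if $\beta(x)=\phi_{t(x)}(x)$ for a continuous function $t:N\to\R$.
\end{definition}

The homeomorphism $\beta$ takes orbits to orbits. It either preserves or reverses their direction, so $\beta^2$ preserves it. A homeomorphism taking orbits to orbits and preserving their direction is called a \emph{self orbit equivalence}. It preserves the weak stable and weak unstable foliations.

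We use the following standard facts about $\phi_t$; see \cite{FH} for (A1), and \cite{Ba,Fe} for (A2) and (A3).
\begin{enumerate}
\item[(A1)] Closed orbits are dense, and only finitely many have period below a given bound. A closed orbit has a neighbourhood which contains no other complete orbit. The orbits converging to it in positive time form its weak stable leaf.
\item[(A2)] The lifted flow makes the universal cover $\widetilde N$ a principal $\R$-bundle over the orbit space $\cO$, which is a plane. The weak foliations induce two transverse foliations of $\cO$ by lines, called stable and unstable. A stable and an unstable leaf meet at most once.
\item[(A3)] Call $x\in\cO$ a \emph{closed point} if it projects to a closed orbit. Its stabilizer in $\pi_1(N)$ is infinite cyclic. A generator acts on one of the two leaves through $x$ as a topological contraction towards $x$, and its inverse does so on the other. All other points have trivial stabilizer. A compact subset of $\cO$ contains only finitely many lifts of a given closed orbit.
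\end{enumerate}

\section{Geometric approach to the regularity of the center}\label{sec:geometric}

In this section we compare the holonomy of a closed center leaf with the way in which $f$ moves that leaf. Section \ref{sec:holonomy} treats a leaf which is not periodic. Section \ref{sec:soe} treats the case when all closed leaves are periodic. The two are combined in Section \ref{sec:main}.

\subsection{Closed leaves and their holonomy}\label{sec:holonomy}

Let $f$ be dynamically coherent, let $\alpha$ be a closed center leaf and let $p\in\alpha$. For $x\in W^u(p)$ we denote by $|x|$ the length of the unstable arc $[p,x]$. Following center leaves twice around $\alpha$, inside the leaf of $\cW^{cu}$, we obtain a local homeomorphism $h$ of $W^u(p)$. It fixes $p$ and preserves each side of $p$. Reversing the direction of $\alpha$ replaces $h$ by $h^{-1}$.

\begin{definition}
The leaf $\alpha$ is \emph{superattracting} if, for one of its two directions, there is $x\neq p$ such that
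\[
\lim_{k\to\infty}\frac1k\log|h^k(x)|=-\infty .
\]
\end{definition}

\begin{lemma}\label{lem:lip}
If $E^c$ is Lipschitz, or if the center foliation is $C^1$, then no closed center leaf is superattracting.
\end{lemma}

\begin{proof}
It is enough to find $c>0$ with $|h(x)|\geq c|x|$ for $x$ near $p$. For a $C^1$ foliation this holds because its holonomy maps are $C^1$ diffeomorphisms.

Suppose that $E^c$ is Lipschitz. Flow $h(x)$ and $p$ backwards along the unit center vector field, for the time which takes $h(x)$ to $x$. This time is bounded, so Gronwall's inequality gives $d(x,\alpha)\leq C|h(x)|$. Since $W^u(p)$ is transverse to $\alpha$, we also have $|x|\leq C\,d(x,\alpha)$.
\end{proof}

The next lemma says that long closed leaves have strongly contracting holonomy, on a scale which does not depend on the leaf. We orient the center leaves by means of $H$ and $\phi_t$.

\begin{lemma}\label{lem:long}
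Let the center foliation be of Anosov type. There exist $\delta>0$, $T_0>0$ and a positive function $\eps(T)$, tending to zero as $T\to\infty$, with the following property.

Let $\alpha$ be a closed center leaf such that $H(\alpha)$ has period $T\geq T_0$, and let $p\in\alpha$. Let $I\subset W^u(p)$ be an arc with endpoint $p$ and length at most $\delta$, such that $H(I)$ lies in the weak stable leaf of $H(\alpha)$. Let $\sigma_z$, $z\in I$, be a continuous family of positively oriented center segments such that $\sigma_p$ is $\alpha$ traversed twice. Assume that $\sigma_z$ goes from $z$ to $h(z)$, where $h:I\to W^u(p)$ is continuous in the leaf topology. Then $|h(z)|\leq\eps(T)$ for all $z\in I$.
\end{lemma}

\begin{proof}
The angle between $E^u$ and $E^c$ is bounded below. So there are $\delta_0,C>0$ such that a path made of an unstable arc followed by a center arc, of total length $\rho\leq\delta_0$, has endpoints at distance at least $\rho/C$.

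Take $\delta$ so small that $H(I)$ lies in a foliation box of the weak stable foliation. A leaf meets the box in countably many plaques and $H(I)$ is connected, so $H(I)$ lies in the plaque of $H(p)$. Hence there is a continuous function $t(z)$, with $t(p)=0$ and $|t(z)|\leq1$, such that $\phi_{t(z)}H(z)$ belongs to the local strong stable manifold of $H(p)$. Put
\[
z'=H^{-1}\phi_{t(z)+2T}H(z).
\]
By the contraction of stable manifolds and the uniform continuity of $H^{-1}$, we have $d(z',p)\leq\eta(T)$. Here $\eta(T)\to0$ as $T\to\infty$, and $\eta$ does not depend on $\alpha$, $p$ or $I$.

The center segment from $z$ to $z'$ depends continuously on $z$, and equals $\sigma_p$ for $z=p$. Let $c(z)$ be the absolute value of the difference between its length and that of $\sigma_z$. The function $\rho(z)=|h(z)|+c(z)$ is continuous and $\rho(p)=0$. It is the length of a path from $p$ to $z'$ of the kind considered above. Therefore $\rho(z)\leq\delta_0$ implies $\rho(z)\leq C\eta(T)$.

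Choose $T_0$ so that $C\eta(T)<\delta_0$ for $T\geq T_0$. By continuity, $\rho\leq C\eta(T)$ on all of $I$. We take $\eps=C\eta$.
\end{proof}

\begin{theorem}\label{th:super}
Let $f$ be dynamically coherent, with a center foliation of Anosov type. Then every closed center leaf which is not periodic under $f$ is superattracting.
\end{theorem}

\begin{proof}
Replacing $f$ by $f^2$, we assume that it preserves the orientation of the center leaves. Fix $\mu,K$ with $1<\mu\leq\|Df|_{E^u}\|\leq K$. Let $\alpha$ be a closed leaf which is not periodic, and let $p\in\alpha$.

By (A1), $p$ is an isolated fixed point of $h$. So on a short arc $I=[p,x_0]\subset W^u(p)$, either $h$ or $h^{-1}$ moves all points towards $p$. Reversing the flow if necessary, we assume that $h$ does. Then
\[
x_k:=h^k(x_0)\longrightarrow p
\]
monotonically, and $H(I)$ lies in the weak stable leaf of $H(\alpha)$. We take $|x_0|<\delta$, with $\delta$ from Lemma \ref{lem:long}.

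For $x\in I$, let $|f^nx|$ denote the length of $f^n([p,x])$. Let $n_k$ be the least $n$ for which $|f^nx_k|\geq\delta$. The sequence $n_k$ is nondecreasing and tends to infinity. The leaves $f^n(\alpha)$ are pairwise distinct, so by (A1) the periods $T_n$ of the orbits $H(f^n(\alpha))$ tend to infinity.

Let $k$ be large and let $n=n_k-1$. The arc $f^n([p,x_k])$ has length less than $\delta$, and its image by $H$ lies in the weak stable leaf of $H(f^n(\alpha))$. Apply Lemma \ref{lem:long} to this arc, and to the images by $f^n$ of the segments defining $h$. We obtain $|f^nx_{k+1}|\leq\eps(T_n)$. Consequently
\[
\delta\leq|f^{n_{k+1}}x_{k+1}|\leq K^{\,n_{k+1}-n_k+1}\,\eps(T_{n_k-1}).
\]
The last factor tends to zero. Hence $n_{k+1}-n_k\to\infty$, and so $n_k/k\to\infty$. On the other hand
\[
|x_k|\leq\mu^{-(n_k-1)}\,|f^{n_k-1}x_k|\leq\delta\,\mu^{-(n_k-1)},
\]
which proves that $\frac1k\log|x_k|\to-\infty$.
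\end{proof}

\begin{remark}
The proof never compares the expansion rates at different points of $\alpha$. This is why no control of distortion is needed, and why $f$ may be only $C^1$.
\end{remark}

\subsection{Self orbit equivalences for which closed orbits are periodic}\label{sec:soe}

We now show that, for a transitive flow, periodicity of each closed orbit forces a common period for all orbits.

\begin{lemma}\label{lem:soe}
Let $\beta$ be a self orbit equivalence of a smooth transitive Anosov flow $\phi_t$ on a closed $3$-manifold $N$. Assume that every closed orbit is periodic under $\beta$. Then there are $q\geq1$ and a continuous function $t$ such that $\beta^q(x)=\phi_{t(x)}(x)$.
\end{lemma}

\begin{proof}
We first observe that a lift of a self orbit equivalence which fixes a closed point commutes with the stabilizer of that point. Indeed, it normalizes this cyclic group and preserves the direction of the flow.

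\emph{Step 1. A lift of a power of $\beta$ is the identity on an open subset of $\cO$.}

Passing to a power, we choose a lift $\tilde\beta$ which fixes a closed point $o$ and preserves the four half-leaves at $o$. Let $a$ be the square of a generator of the stabilizer of $o$. It also preserves these half-leaves, and it commutes with $\tilde\beta$.

Choose an open stable and an open unstable half-leaf at $o$. By (A3), after possibly inverting $a$, they have coordinates $s\in\R$ and $u\in\R$ in which $o$ lies at $-\infty$ and
\[
a(s)=s-1,\qquad a(u)=u+1 .
\]
We write $(s,u)$ for the intersection of the unstable leaf of $s$ with the stable leaf of $u$, when it exists. By the local product structure at $o$, there is $c$ such that $(s,u)$ exists for all $s,u\leq c$. These points form a set with compact closure $R\subset\cO$.

We have $\tilde\beta(s,u)=(B_s(s),B_u(u))$, where $B_s$ and $B_u$ are increasing homeomorphisms of $\R$ commuting with the unit translation. Let $\rho_s$ and $\rho_u$ be their translation numbers, so that
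\[
|B_s^n(s)-s-n\rho_s|\leq1,\qquad |B_u^n(u)-u-n\rho_u|\leq 1 .
\]
Replacing $\beta$ by its inverse if necessary, we assume that $\rho_s+\rho_u\leq0$.

Let $x=(s,u)$ be a closed point in the open set $V=\{s<c-2,\ u<c-2\}$. For $n\geq0$ put
\[
x_n=a^{-\lfloor n\rho_u\rfloor}\tilde\beta^n(x)
=\bigl(B_s^n(s)+\lfloor n\rho_u\rfloor,\ B_u^n(u)-\lfloor n\rho_u\rfloor\bigr).
\]
The first coordinate is at most $s+1+n(\rho_s+\rho_u)\leq s+1$, and the second is at most $u+2$. Thus $x_n\in R$.

By assumption, the points $x_n$ project to finitely many closed orbits. By (A3), two of them coincide. Since $a$ and $\tilde\beta$ commute, $a^j\tilde\beta^m(x)=x$ for some $m\geq1$ and $j\in\Z$. This means that
\[
B_s^m(s)=s+j,\qquad B_u^m(u)=u-j .
\]
In particular $\rho_s=-\rho_u$ is rational. Write $\rho_s=j_0/q$ in lowest terms. All periodic points of a circle homeomorphism with this rotation number have period $q$. So $B_s^q(s)=s+j_0$ and $B_u^q(u)=u-j_0$, and the lift
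\[
b=a^{j_0}\tilde\beta^q
\]
fixes $x$. This lift does not depend on $x$. Closed points are dense, so $b$ is the identity on $V$.

\emph{Step 2. The lift $b$ is the identity on $\cO$.}

Let $F\neq\emptyset$ be the interior of the fixed set of $b$ in $\cO$. If $x\in F$ is a closed point, then $b$ commutes with its stabilizer, which therefore preserves $F$. By (A3), $F$ contains both leaves through $x$.

Let $y$ be in the closure of $F$, and let $P$ be an open product box around $y$. Then $F\cap P$ contains a smaller open box $P'$. The stable leaves of the closed points of $P'$ are fixed pointwise. By density, so is the open strip formed by all stable plaques of $P$ which meet $P'$. This strip therefore lies in $F$. It meets every unstable plaque of $P$, so the unstable plaques of its closed points are dense in $P$. They are fixed pointwise, and hence $P\subset F$. Thus $F$ is closed, and $F=\cO$.

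\emph{Step 3. Conclusion.}

By (A2) and Step 2, on $\widetilde N$ we have $b(x)=\tilde\phi_{t(x)}(x)$ for a unique continuous function $t$. For $w\in\pi_1(N)$, the deck transformations $w$ and $bwb^{-1}$ act in the same way on $\cO$. By (A3) they are equal. So $t$ is invariant under $\pi_1(N)$, and descends to $N$.
\end{proof}

\subsection{Smoothing the center foliation -- Main result}\label{sec:main}

\begin{theorem}[Main Theorem]\label{th:main}
Let $f$ be a partially hyperbolic diffeomorphism of a closed $3$-manifold, with a center foliation of Anosov type. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] An iterate of $f$ is leaf conjugate to a partially hyperbolic diffeomorphism whose center bundle is Lipschitz.
\item[(ii)] Every closed center leaf is periodic under $f$.
\item[(iii)] An iterate of $f$ is a discretized Anosov flow.
\item[(iv)] An iterate of $f$ is leaf conjugate to the time-one map of a smooth Anosov flow.
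\end{enumerate}
If they fail, then every dynamically coherent map which is leaf conjugate to an iterate of $f$ has a superattracting closed center leaf.
\end{theorem}

\begin{proof}
Assume that (ii) fails, and let $g$ be dynamically coherent and leaf conjugate to an iterate of $f$. The center foliation of $g$ is of Anosov type, and it has a closed leaf which is not periodic under $g$. By Theorem \ref{th:super}, this leaf is superattracting. This proves the last assertion.

A map with Lipschitz center bundle is dynamically coherent, so Lemma \ref{lem:lip} now shows that (i) implies (ii). Lemma \ref{lem:soe}, applied to $\beta^2$, shows that (ii) implies (iii). If $f^q$ is a discretized Anosov flow, then it fixes every center leaf, so $H$ is a leaf conjugacy between $f^q$ and $\phi_1$. Thus (iii) implies (iv). Finally the center bundle of $\phi_1$ is smooth, so (iv) implies (i).
\end{proof}

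\section{Verification of the Anosov type condition}\label{sec:verif}

In this section we apply the main theorem to chain recurrent maps. These include all transitive and all volume preserving maps. Chain recurrence passes to iterates and to lifts to finite covers, and on a connected manifold it is the same as chain transitivity. We use two classification results.

\begin{theorem}[Hammerlindl and Potrie \cite{HP}]\label{th:HP}
Let $f$ be chain recurrent and partially hyperbolic, and let $\pi_1(M)$ be virtually solvable. Then a finite lift of an iterate of $f$ is leaf conjugate to an Anosov automorphism of $\mathbb T^3$, to an algebraic skew product with circle fibers over an Anosov automorphism of $\mathbb T^2$, or to the time-one map of a suspension Anosov flow.
\end{theorem}

The second result is \cite[Theorem A]{FP}, in the form called a leaf space collapsed Anosov flow in \cite[Definition 2.13]{BFP}.

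\begin{theorem}[Fenley and Potrie]\label{th:FP}
Let $f$ be chain recurrent and partially hyperbolic, and let $\pi_1(M)$ not be virtually solvable. Assume that $E^s$, $E^c$ and $E^u$ have orientations preserved by $f$. Then $f$ preserves branching foliations tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. Their space of center leaves in $\widetilde M$ is $\pi_1(M)$-equivariantly homeomorphic to the orbit space of a transitive topological Anosov flow on $M$.
\end{theorem}

\begin{lemma}\label{lem:type}
Under the assumptions of Theorem \ref{th:FP}, if $E^c$ is uniquely integrable, then the center foliation is of Anosov type.
\end{lemma}

\begin{proof}
By unique integrability, the branching foliations are the foliations $\cW^{cs}$ and $\cW^{cu}$. So the space of center leaves is the orbit space of the lift $\psi_t$ of the unit speed center flow. Let $\phi_t$ be the lift of the flow from Theorem \ref{th:FP}.

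We use the usual averaging argument; compare \cite[Theorem 3.4]{Ba}. Both flows make $\widetilde M$ an $\R$-bundle over a plane. The fibers are contractible, so the homeomorphism of orbit spaces is covered by a continuous equivariant map $k:\widetilde M\to\widetilde M$. Write
\[
k(\phi_t x)=\psi_{u(t,x)}k(x).
\]
The map $k$ is proper, so for large $T$ the function $u(T,\cdot)$ has no zeros. It is invariant under $\pi_1(M)$, so after reversing $\psi_t$ if necessary it has a positive lower bound. Put
\[
k'(x)=\psi_{\bar u(x)}k(x),\qquad \bar u(x)=\frac1T\int_0^Tu(s,x)\,ds .
\]
The point $k'(\phi_tx)$ moves along its center leaf with speed $u(T,\phi_tx)/T$. Hence $k'$ is an equivariant continuous bijection, and induces a homeomorphism of $M$ taking orbits to center leaves.

Finally, a transitive topological Anosov flow on an orientable $3$-manifold is orbit equivalent to a smooth one \cite{Sh}.
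\end{proof}

\begin{theorem}\label{th:pujals}
Let $f$ be a chain recurrent $C^1$ partially hyperbolic diffeomorphism of a closed $3$-manifold. If $E^c$ is Lipschitz, then a finite lift of an iterate of $f$ is leaf conjugate to one of the following:
\begin{enumerate}
\item an Anosov automorphism of $\mathbb T^3$;
\item a skew product with circle fibers over an Anosov automorphism of $\mathbb T^2$;
\item the time-one map of a smooth Anosov flow.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\pi_1(M)$ is virtually solvable, this is Theorem \ref{th:HP}. Otherwise we pass to a finite cover and an iterate for which the three bundles have invariant orientations. By Lemma \ref{lem:type}, the center foliation is of Anosov type. Condition (i) of Theorem \ref{th:main} holds, and therefore so does condition (iv).
\end{proof}

\section{Example of application: a driven geodesic flow}\label{sec:example}

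Let $\Sigma$ be a closed hyperbolic surface of genus two with a simple closed geodesic $\gamma$ of small length $\ell$. By the collar lemma, for small $\ell$ distinct lifts of $\gamma$ to $\Hyp$ are more than $20$ apart.

Near $\gamma$ we use Fermi coordinates $(r,y)$, with $y\in\R/\ell\Z$ and metric $dr^2+\cosh^2r\,dy^2$. Let $\vartheta$ be the angle between a unit vector and $\partial_r$. Fix a smooth function $\chi:\R\to[0,1]$ which equals $0$ for $r\leq-\frac12$ and $1$ for $r\geq\frac12$. Define
\[
\hat\tau(r,y,\vartheta)=(r,\ y+\ell\chi(r),\ \vartheta)\qquad\text{for }|r|\leq1,
\]
and extend $\hat\tau$ by the identity to $T^1\Sigma$. It covers a Dehn twist $\tau$ of $\Sigma$, and preserves the Liouville measure $\cosh r\,dr\,dy\,d\vartheta$. With $\phi_t$ now denoting the geodesic flow, we put
\[
f_0=\hat\tau\circ\phi_1 .
\]

\begin{theorem}\label{th:example}
For small $\ell$, the smooth volume preserving map $f_0$ has a $C^1$-neighbourhood $\cU$ in which every $f$ has the following properties.
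\begin{enumerate}
\item It is partially hyperbolic and $E^c$ is uniquely integrable. In particular, it is dynamically coherent.
\item No finite lift of an iterate of $f$ is leaf conjugate to a partially hyperbolic diffeomorphism with a Lipschitz center bundle, or to a dynamically coherent one with a $C^1$ center foliation.
\end{enumerate}
\end{theorem}

The rest of this section is the proof. Constants in the symbols $O(\cdot)$ do not depend on $\ell$ or $\Sigma$.

\subsection{Center curves and their endpoints}

We identify $T^1\Hyp$ with $PSL_2(\R)$, and write $\pi$ for the projection to $\Hyp$. Let $(V^-,X,V^+)$ be the left invariant frame formed by the stable, geodesic and unstable vector fields. We declare it orthonormal.

In this frame $D\phi_1=\mathrm{diag}(e^{-1},1,e)$, and isometries of $\Hyp$ have derivative equal to the identity. In the collar, a lift of $\hat\tau$ applies to a vector the translation by $\ell\chi(r)$ along a lift of $\gamma$. So $D\hat\tau=\mathrm{Id}+O(\ell)$.

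We choose $\cU$ so small that each $f\in\cU$ is joined to $f_0$ by a homotopy moving points by less than $\ell$, and satisfies
\begin{equation}\label{eq:Df}
Df=\mathrm{diag}(e^{-1},1,e)+O(\ell).
\end{equation}
For small $\ell$, the cone criterion shows that $f$ is partially hyperbolic. Its bundles make angles $O(\ell)$ with $V^-$, $X$ and $V^+$. We orient $E^c$ by $X$, and $f$ preserves this orientation.

By a \emph{center curve} we mean a complete positively oriented curve in $T^1\Hyp$ tangent to $E^c$. By Peano's theorem, one passes through each point and each arc tangent to $E^c$ extends to one.

Fix a small absolute constant $\delta>0$, and take $\ell$ much smaller than $\delta$. The shadowing lemma for the geodesic flow of $\Hyp$ gives the following.
\begin{enumerate}
\item[(S1)] Each center curve $c$ stays within distance $\delta$ of a suitably reparametrized orbit of $\phi_t$. So $\pi c$ has two distinct endpoints $c^-,c^+\in\partial\Hyp$. Its velocity is nearly parallel to the geodesic $(c^-,c^+)$, so the orthogonal projection of $\pi c$ to this geodesic is a homeomorphism.
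\item[(S2)] Let $v_0,v_1,\ldots$ be a finite or infinite sequence with $d(v_{n+1},\phi_1v_n)=O(\ell)$. Then $d(v_n,\phi_{t_n}w)\leq\delta$ for some $w$ and some times $t_n$, with $t_0=0$ and $t_{n+1}-t_n\geq\frac12$.
\end{enumerate}

Each lift $F$ of $f^n$ to $T^1\Hyp$ covers, up to a bounded error, a lift of $\tau^n$. The latter is a quasi-isometry of $\Hyp$, and we denote its boundary map by $\bar F$. If $c$ is a center curve, then $F(c)$ is a center curve with endpoints $\bar F(c^-)$ and $\bar F(c^+)$.

The lifts of $\gamma$ will be called \emph{lines}. They cut $\Hyp$ into closed convex \emph{pieces}, and each lift of $\tau$ permutes the lines and the pieces. For a piece $P$, let $\tau_P$ be the lift of $\tau$ which is the identity on the part of $P$ outside the collars. Let $F_P$ be the corresponding lift of $f$, and let $\partial_\infty P$ be the ideal boundary of $P$.

\begin{lemma}\label{lem:pieces}
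For every piece $P$ the following hold.
\begin{enumerate}
\item If $d(\pi v,P)\leq3$, then $d(F_P^{\pm1}v,\phi_{\pm1}v)=O(\ell)$.
\item The map $\bar F_P$ fixes every point of $\partial_\infty P$.
\item Let $A$ be a component of $\partial\Hyp\setminus\partial_\infty P$, cut off by a boundary line $L$ of $P$. For $\xi\in A$, let $y(\xi)$ be the arc length coordinate of its orthogonal projection to $L$. Then $\bar F_P(A)=A$, and
\[
|y(\bar F_P^n\xi)-y(\xi)|\leq(|n|+1)\ell\qquad\text{for all }n\in\Z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The $10$-neighbourhood of $P$ meets only the collars of the boundary lines of $P$. There the corresponding lift of $\hat\tau$ either fixes a vector or translates it by at most $\ell$ along such a line. This gives the first two statements.

For the third, let $P'$ be the piece on the other side of $L$, and let $a$ be the deck translation by $\ell$ along $L$. Then $\tau_P=a^{\pm1}\tau_{P'}$, and $a$ commutes with $\tau_{P'}$. The map $\bar F_{P'}$ is an increasing homeomorphism of $A$. It fixes the points of $A\cap\partial_\infty P'$, a nonempty set which is invariant under $a$. So every power of $\bar F_{P'}$ changes $y$ by at most $\ell$.
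\end{proof}

\subsection{Verification of unique integrability}

We shall show that the endpoints of a center curve are determined by any one of its points, and that the curve is determined by its endpoints. The first fact holds because the flow moves at unit speed, while the twist slides the boundary only at speed $\ell$.

We say that $\xi\in\partial\Hyp$ is \emph{ahead of} $v\in T^1\Hyp$ if, for every $n\geq0$ and every lift $F$ of $f^n$, the direction from $\pi Fv$ to $\bar F\xi$ makes an angle at most $1$ with $Fv$. In that case $\bar F\xi$ is ahead of $Fv$ for all such $F$. By (S1), if $c$ is a center curve through $v$, then $c^+$ is ahead of $v$.

\begin{lemma}\label{lem:ahead}
At most one point of $\partial\Hyp$ is ahead of a given vector.
\end{lemma}

\begin{proof}
Suppose that $\xi\neq\xi'$ are ahead of $v$, and let $P$ be a piece containing $\pi v$. Let $k$ be the number of lines which have $P$ on one side and both $\xi,\xi'$ in the open arc on the other side. Each such line meets a fixed segment joining $\pi v$ to the geodesic $(\xi,\xi')$, so $k$ is finite. Choose $v,\xi,\xi',P$ so that $k$ is as small as possible, and put
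\[
v_n=F_P^nv,\qquad \xi_n=\bar F_P^n\xi,\qquad \xi_n'=\bar F_P^n\xi' .
\]
As long as $d(\pi v_n,P)\leq3$, Lemma \ref{lem:pieces} allows us to apply (S2) to the sequence $v_0,\dots,v_{n+1}$.

\emph{Case 1. There is a first $n$ with $d(\pi v_n,P)>3$.}

Then $\pi v_n$ lies in a piece $P'$ adjacent to $P$ along a line $L$, at distance more than $3$ from $L$. Let $D$ be the closed half-plane bounded by $L$ which contains $P$. Seen from $\pi v_n$, the set $D$ and its ideal boundary lie in a cone of half-angle $\arcsin(1/\cosh3)<0.1$.

We have $\pi v_0\in D$, and by (S2) the direction from $\pi v_n$ to $\pi v_0$ makes an angle $O(\delta)$ with $-v_n$. So every direction from $\pi v_n$ to the ideal boundary of $D$ makes an angle larger than $1$ with $v_n$. It follows that $\xi_n$ and $\xi'_n$ lie in the open arc on the other side of $L$.

The map $\tau_P$ preserves $P$ and permutes the lines, so exactly $k$ lines separate $P$ from both $\xi_n$ and $\xi_n'$. One of them is $L$, which is the only line separating $P$ from $P'$. Thus the count for $v_n,\xi_n,\xi_n',P'$ is $k-1$. This contradicts the choice of $k$.

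\emph{Case 2. We have $d(\pi v_n,P)\leq3$ for all $n\geq0$.}

By (S2), the sequence $v_n$ is shadowed by a geodesic ray which stays at bounded distance from $P$. This ray ends at a point $\omega\in\partial_\infty P$. Seen from its point at time $t_n\geq n/2$, the points $\xi_n$ and $\omega$ make an angle at most $1+O(\delta)<\pi/2$. So in a fixed visual metric
\begin{equation}\label{eq:fast}
d(\xi_n,\omega)\leq Ce^{-n/2}.
\end{equation}

Suppose that $\xi\notin\partial_\infty P$. Then $\xi$ lies in an arc $A$ as in Lemma \ref{lem:pieces}, and $\xi_n\in A$ with $|y(\xi_n)|\leq\ell n+C$. The distance from $\xi_n$ to the complement of $A$ is therefore at least $ce^{-\ell n}$, for some $c>0$. Since $\omega\notin A$ and $\ell<\frac12$, this contradicts (\ref{eq:fast}).

Hence $\xi\in\partial_\infty P$. Then $\xi_n=\xi$ for all $n$, and (\ref{eq:fast}) gives $\xi=\omega$. In the same way $\xi'=\omega$, which is a contradiction.
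\end{proof}

The same proof applies to $f^{-1}$, with $\phi_{-1}$ in place of $\phi_1$ and all directions reversed. Thus all center curves through a given point have the same two endpoints.

\begin{lemma}\label{lem:ends}
Two center curves with the same endpoints coincide.
\end{lemma}

\begin{proof}
Let $c,c'$ be such curves, let $w\in c'$, and let $F$ be a lift of $f$. For each $n\in\Z$, the curves $F^n(c)$ and $F^n(c')$ are $\delta$-shadowed by the same orbit. Since $F^n(c)$ is nearly tangent to $X$, it has a unique point $z_n$ near $F^nw$ for which
\[
F^nw=z_n\exp(s_nV^-+u_nV^+),\qquad m_n:=\max\{|s_n|,|u_n|\}=O(\delta).
\]
By (\ref{eq:Df}) and the mean value theorem,
\[
F^{n+1}w=F(z_n)\exp\bigl(e^{-1}s_nV^-+e\,u_nV^++O(\delta m_n)\bigr).
\]
The component along $X$ is removed by moving $F(z_n)$ a distance $O(\delta m_n)$ along $F^{n+1}(c)$. This gives
\[
(s_{n+1},u_{n+1})=(e^{-1}s_n,\ e\,u_n)+O(\delta m_n).
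\]
For small $\delta$ it follows that $m_{n+1}\geq2m_n$ if $m_n=|u_n|$, and that $m_{n-1}\geq2m_n$ if $m_n=|s_n|$. The sequence $m_n$ is bounded, so it vanishes. Thus $w=z_0\in c$. By symmetry, $c=c'$.
\end{proof}

\subsection{Proof that the center cannot be smoothed}

\begin{proof}[Proof of Theorem \ref{th:example}]
By Lemmas \ref{lem:ahead} and \ref{lem:ends}, exactly one center curve $c_v$ passes through each $v$. This proves the first statement.

We next check that the center foliation is of Anosov type. By uniqueness, $c_v$ depends continuously on $v$ on compact time intervals. By (S1), so do the endpoints $c_v^\pm$. Let $H(v)$ be the unit vector tangent to the oriented geodesic $(c_v^-,c_v^+)$ at its point nearest to $\pi v$.

The map $H$ is continuous and commutes with $\pi_1(\Sigma)$. By (S1), it takes each center curve homeomorphically onto an orbit of $\phi_t$. By Lemma \ref{lem:ends}, it is injective. So it descends to an injective continuous map of $T^1\Sigma$ into itself. By invariance of domain, this is a homeomorphism.

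Under $H$, closed center leaves correspond to oriented closed geodesics. The map $f$ acts on the endpoints of center curves by the boundary maps of the lifts of $\tau$. So it takes the leaf of a geodesic $\alpha$ to the leaf of the geodesic homotopic to $\tau(\alpha)$.

Choose a simple closed geodesic $\alpha$ which crosses $\gamma$. The geometric intersection numbers satisfy
\[
i(\tau^n(\alpha),\alpha)=|n|\,i(\alpha,\gamma)^2
\]
by \cite[Proposition 3.2]{FM}. Hence the leaf of $\alpha$ is not periodic under $f$.

For any finite lift of an iterate of $f$, the center foliation is again of Anosov type, and the lifts of this leaf are closed and not periodic. By Theorem \ref{th:main}, every dynamically coherent map leaf conjugate to such a lift has a superattracting closed leaf. The second statement now follows from Lemma \ref{lem:lip}.
\end{proof}

\begin{remark}\label{rem:holder}
The assumption of Theorem \ref{th:pujals} is sharp in the H\"older scale. Fix $\theta<1$. By (\ref{eq:Df}), the graph transforms which define $E^s\oplus E^c$ and $E^c\oplus E^u$ for $f_0$ contract at rate $e^{-1}+O(\ell)$, while $\|Df_0^{\pm1}\|\leq e+O(\ell)$. For small $\ell$ we have
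\[
(e^{-1}+O(\ell))(e+O(\ell))^\theta<1 .
\]
The H\"older section theorem \cite[Theorem 5.18]{Shub} then shows that both bundles, and hence $E^c$, are $\theta$-H\"older. The map $f_0$ is volume preserving, so it is chain recurrent. The three models in Theorem \ref{th:pujals} can be taken with smooth center bundles, so by Theorem \ref{th:example} its conclusion fails for $f_0$.
\end{remark}

\section{Final comments}

We have shown that the lack of regularity of a center foliation can be forced by its leaf conjugacy class. For center foliations of Anosov type this happens for all iterates exactly when no iterate is a discretized Anosov flow, and it can be seen in the holonomy of a single closed leaf.

Two questions are not settled here. Lemma \ref{lem:soe} uses the density of closed orbits, so we do not decide whether the non-transitive examples of \cite{BPP} can be smoothed. Also, superattracting leaves are compatible with the modulus of continuity $r\log(1/r)$, and we do not know whether this modulus is attained by the center bundle of a map leaf conjugate to $f_0$.

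\end{document}
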